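\documentclass{article}
\usepackage[text={5.9in,8.4in},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}

\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\Dimh{Dim_{_{\rm H}}}
\DeclareMathOperator\dist{dist}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
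\numberwithin{equation}{section}

\begin{document}

\title{On the exact large deviations and the large-scale structure of the deep valleys for stochastic heat equations with fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the lower tail of the parabolic Anderson model on $\R^d$ with generator $-(-\Delta)^{\alpha/2}$, $\alpha<2$, and Riesz noise, in every dimension and for all admissible parameters. As $t\to\infty$, the probability that $t^{-1}\log u_t(x)$ falls below a level $z$ smaller than its typical value is $\exp(-\e^{(\mathcal I(z)+o(1))t})$. We give an exact formula for $\mathcal I$ in terms of the fractional moment Lyapunov exponents, so the deep valleys are governed by the exponents of the tall peaks. At a fixed time we find the exact constant in the small-value asymptotics. This yields the almost sure depth and the macroscopic Hausdorff dimensions of the valleys. We also show that a deep valley has a deterministic limit shape, which solves a fractional Liouville equation.\\

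\noindent{\it Keywords:} Parabolic Anderson model, fractional Laplacian, lower-tail large deviations, Lyapunov exponents, macroscopic Hausdorff dimension\\

\noindent{\it AMS 2020 subject classification:} Primary 60H15; Secondary 60F10, 35R60, 60K37.
\end{abstract}

\section{Introduction and main results}

In \cite{Kim}, Kim studies the parabolic Anderson model
\begin{equation}\label{pam}
\frac{\partial}{\partial t}u_t(x)=-(-\Delta)^{\alpha/2}u_t(x)+u_t(x)\dot F_t(x),\quad t>0,\ x\in\R^d,\qquad u_0\equiv1,
\end{equation}
where $\dot F$ is a centered Gaussian noise with
\[
\Cov(\dot F_t(x),\dot F_s(y))=\delta_0(t-s)f(x-y),\qquad f(x):=|x|^{-\beta}.
\]
(A constant in front of $f$ can be removed by scaling.) Building on Khoshnevisan, Kim and Xiao \cite{KKX}, he shows that the tall peaks of $\log u_t$ have order $(\log|x|)^{\alpha/(2\alpha-\beta)}$ and form a macroscopic multi-fractal. The key input is the upper tail of $u_t(x)$, which can be read from its integer moments.

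An intermittent field also has \emph{deep valleys}. These depend on the lower tail, which the growth of the integer moments does not describe. The lower tail is well understood when $\alpha=2$, $d=1$ and the noise is white, so that $\log u$ solves the KPZ equation. For the narrow wedge, Corwin and Ghosal \cite{CG} obtained tight bounds and Tsai \cite{Tsai} proved a large deviation principle with speed $t^2$, both by means of exact formulas. Pu \cite{Pu} recently treated the sharp left tail and the spatial minimum for flat data. Valleys at large times are studied in \cite{GY,KKM}. For $\alpha<2$, the published estimates that we know of come from Mueller's positivity argument \cite{Mueller}. At a fixed time, Chen and Kim \cite{CK} (white noise, $\beta=1$) and Foondun and Nualart \cite{FN} prove
\begin{equation}\label{old}
\P\{u_t(x)<\ep\}\le C\exp\left(-c\,\{|\log\ep|\log|\log\ep|\}^{2-\beta/\alpha}\right).
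\end{equation}

Our goal is to find the exact lower tail of \eqref{pam}, both as $t\to\infty$ and at a fixed time, and to describe the valleys. Throughout, we assume
\[
0<\alpha<2,\quad 0<\beta<\alpha\wedge d,\qquad\text{and put}\qquad
\theta:=\frac\beta\alpha,\quad \kappa:=\theta(1-\theta),\quad q_*:=\frac d{d+\alpha}.
\]
The fractional moment Lyapunov exponents
\[
\gamma(q):=\lim_{t\to\infty}t^{-1}\log\E[u_t(x)^q],\qquad 0\le q\le1,
\]
exist by superadditivity (Lemma \ref{lem:gamma}). Our first theorem says that they determine the whole lower tail at large times.

\begin{theorem}\label{th:ldp}
Let $\lambda:=\gamma(q_*)/q_*$. For every $z<\lambda$ and $x\in\R^d$,
\begin{equation}\label{ldp}
\lim_{t\to\infty}\frac1t\log\Big(-\log\P\{u_t(x)\le\e^{zt}\}\Big)
=\mathcal I(z):=\min_{q_*\le q\le1}\frac{\gamma(q)/q-z}{\bm c(q)},
\end{equation}
where
\[
\bm c(q):=\frac1\kappa-\frac{d-\beta}{\beta}\cdot\frac{1-q}q .
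\]
\end{theorem}

The functions $\gamma(q)/q$ and $\bm c(q)$ are nondecreasing, and $\bm c(q_*)=\alpha/d+1/(1-\theta)>0$. Hence $0<\mathcal I(z)<\infty$, and the decay is \emph{doubly exponential} in $t$. For $z>\lambda$ the probability in \eqref{ldp} tends to one by Markov's inequality. Thus $\lambda$ is the typical value of $t^{-1}\log u_t(x)$, and the theorem covers every level below it. We do not compute $\gamma$ itself. The theorem also holds for space-time white noise with $d=1<\alpha<2$, where it reads $\mathcal I(z)=(\alpha-1)(\lambda-z)/\alpha^2$; see Remark \ref{rem:white}.

We next fix the time. Let $X$ be the stable process with generator $\cL:=-(-\Delta)^{\alpha/2}$, laws $\bP_x$ and L\'evy density $J(y)=c_{d,\alpha}|y|^{-d-\alpha}$. Let $k(x):=\text{const}\cdot|x|^{-(d+\beta)/2}$ be the positive kernel with $k*k=f$. For $h\in L^2(\R_+\times\R^d)$ and $g\in L^2(\R^d)$, put $V_h(s,\cdot):=k*h(s,\cdot)$ and
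\[
\cT(h):=\int_0^\infty\bE_0\exp\Big(-\int_0^sV_h(r,X_r)\,\d r\Big)\d s,\qquad
\cM(g):=\int_{\R^d}J(y)\,\e^{-(k*g)(y)}\,\d y .
\]
For $h\ge0$, $\cT(h)$ is the mean lifetime of $X$ killed at rate $V_h$. With $\|\cdot\|$ the $L^2$ norm, define
\[
\bm A:=\inf_{\cT(h)\le1}\frac{\|h\|^2}2,\qquad
\bm B:=\inf_{\cM(g)\le1}\frac{\|g\|^2}2,\qquad
\bm K_t:=\Big(\frac{\bm A}\theta\Big)^{\theta}\Big(\frac{\bm B}{(1-\theta)t}\Big)^{1-\theta}.
\]

\begin{theorem}\label{th:tail}
We have $0<\bm A,\bm B<\infty$ and, for every $t>0$ and $x\in\R^d$,
\[
\lim_{\ep\downarrow0}\ep^{\kappa}\log\P\{u_t(x)\le\ep\}=-\bm K_t .
\]
\end{theorem}

The valleys therefore have an exact multi-fractal spectrum. Write $\Dimh$ for the macroscopic Hausdorff dimension and $\log_+r:=\log(r\vee\e)$.

\begin{theorem}\label{th:dim}
Let $\cV_t(a):=\{x\in\R^d:\ u_t(x)\le(\bm K_t/(a\log_+|x|))^{1/\kappa}\}$. For all $t,a>0$, almost surely,
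\[
\Dimh[\cV_t(a)]=(d-a)\vee0
\qquad\text{and}\qquad
\liminf_{|x|\to\infty}\,(\log|x|)^{1/\kappa}u_t(x)=(\bm K_t/d)^{1/\kappa}.
\]
\end{theorem}

Finally, a deep valley is very wide and has a deterministic shape. By Lemma \ref{lem:var}, a unique pair $(h_t,g_t)$ minimizes $\|h\|^2+\|g\|^2$ subject to $\cT(h)\cM(\sqrt t\,g)\le1$. The function $W_t:=\sqrt t\,k*g_t$ satisfies $W_t=\text{const}\cdot f*(J\e^{-W_t})$. This is the integral form of the fractional Liouville equation $(-\Delta)^{(d-\beta)/2}W=\text{const}\cdot|y|^{-d-\alpha}\e^{-W}$.

\begin{theorem}\label{th:shape}
Let $t>0$ and $R:=\ep^{-(1-\theta)/\alpha}$. For every cube $D\subset\R^d$,
\[
\lim_{\ep\downarrow0}\E\left[\,\Big|\int_D\big(u_t(Ry)-\e^{-W_t(y)}\big)\,\d y\Big|\ \middle|\ u_t(0)\le\ep\right]=0 .
\]
\end{theorem}

One mechanism lies behind all four theorems. A stable path can leave any region in a single jump. To make $u_t(0)$ small at probability cost $\e^{-N}$, the noise must therefore do two things. It digs a crater of radius $R=N^{1/\beta}$, and it kills the path within time $\tau=N^{-1/(1-\theta)}$, which leaves little time to jump out of the crater. What survives is about $\tau\int_{|y|>R}J(y)u_t(y)\,\d y$. At a fixed time this has order $\tau R^{-\alpha}=N^{-1/\kappa}$. At large times the integral can be dominated by tall peaks, and the same budget removes the $N$ largest contributions. This is how $\gamma$ enters.

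Several of our tools are borrowed. The lower bounds on probabilities combine a Cameron--Martin shift with a first moment bound, a standard device that is also used in \cite{Pu}. Convexity of $\log u$ in the noise was used for lower tails by Moreno Flores \cite{MF}, following Talagrand. The use of Ehrhard's inequality for convex functionals comes from Paouris and Valettas \cite{PV}; see \cite{LX} for polymers. Fractional moments are a classical tool for polymers \cite{CV}, and Lemma \ref{lem:rem} is a form of the random energy model computation \cite{BBM}.

Section \ref{sec:prelim} collects the general tools. Section \ref{sec:large} proves Theorem \ref{th:ldp}, and Section \ref{sec:fixed} proves Theorems \ref{th:tail}--\ref{th:shape}. For Theorems \ref{th:ldp} and \ref{th:tail}, ``lower bound'' and ``upper bound'' refer to the probability.

\section{Preliminaries}\label{sec:prelim}

We write $B_r$ for the ball of radius $r$ about $0$ and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The positive constants $c,C$ may change from line to line.

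\subsection{Macroscopic Hausdorff dimension}

Let $\mathcal S_n:=[-\e^n,\e^n)^d\setminus[-\e^{n-1},\e^{n-1})^d$. For $E\subset\R^d$ and $s>0$, let $\nu^n_s(E)$ be the infimum of $\sum_i(r_i\e^{-n})^s$ over all covers of $E\cap\mathcal S_n$ by cubes of sides $r_i\ge1$. Barlow and Taylor \cite{BT} define $\Dimh E:=\inf\{s>0:\sum_n\nu_s^n(E)<\infty\}$. For $0<\vartheta<1$, put
\[
\Pi_n(\vartheta):=\{\e^n+j\e^{\vartheta n}:\ j\in\Z,\ 0\le j\le\e^{(1-\vartheta)n}\}^d .
\]

\begin{proposition}[{\cite[Proposition 4.4]{KKX}}]\label{pr:thick}
If $E$ meets $x+[0,\e^{\vartheta n})^d$ for all $x\in\Pi_n(\vartheta)$ and all large $n$, then $\Dimh E\ge d(1-\vartheta)$.
\end{proposition}

\subsection{Partition functions}

The transition density of $X$ satisfies $p_r(x)\asymp r^{-d/\alpha}\wedge r|x|^{-d-\alpha}$ and $\sup_x(p_r*f)(x)\le Cr^{-\theta}$. For two paths let $I_t:=\int_0^tf(X_r-X'_r)\,\d r$. The Markov property gives
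\begin{equation}\label{kac}
\sup_{x,x'}\bE_x\otimes\bE_{x'}[I_t^n]\le\frac{n!\,(Ct^{1-\theta})^n}{\Gamma(1+n(1-\theta))}.
\end{equation}
So $I_t$ has all exponential moments, uniformly in the starting points, and the mean of $\e^{I_t}$ is at most $1+Ct^{1-\theta}$ for $t\le1$.

We realize $F$ as $k*\eta$, where $\eta$ is space-time white noise. Our statements involve only the law of the field $u_t$ for each single $t$, so we may reverse the time of the noise on $[0,t]$. For a path $X$ put $k_X(r,z):=k(X_r-z)\1_{[0,t]}(r)$; we call $t$ the \emph{horizon}. Let $Q$ be a measure on paths with $Q\le\int\bP_x\,\mu(\d x)$ for some finite measure $\mu$, and let $|Q|$ be its total mass. With $\mathcal W_n$ the $n$-fold Wiener integral, define
\[
U(Q):=\sum_{n\ge0}\frac1{n!}\,\mathcal W_n\Big(\int k_X^{\otimes n}\,Q(\d X)\Big).
\]
Then $U$ is linear in $Q$, $\E U(Q)=|Q|$ and $\E U(Q)^2=\iint\e^{I_t}\,\d Q\,\d Q$. Iterating the mild form of \eqref{pam} gives $u_t(x)=U(\bP_x)$.

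Take finer and finer finite grids that exhaust $[0,t]\times\R^d$, and let $\pi_j$ average over the boxes of the $j$th grid. The conditional expectation of $U(Q)$ given the $\eta$-masses of these boxes is
\begin{equation}\label{approx}
U_j(Q)=\int\exp\Big(\eta(\pi_jk_X)-\tfrac12\|\pi_jk_X\|^2\Big)Q(\d X),
\end{equation}
and $U_j(Q)\to U(Q)$ in $L^2$. For $Q\neq0$, $U_j(Q)$ is a positive, nondecreasing and log-convex function of finitely many independent Gaussian variables. In particular $U(Q)\ge0$, so $U$ is monotone in $Q$.

\subsection{General bounds}

For $h\in L^2(\R_+\times\R^d)$, let $\d\P^h:=\exp(-\eta(h)-\|h\|^2/2)\,\d\P$. The chaos series gives the first formula below, and H\"older's inequality gives the second, for any event $\mathcal A$ and $m>1$:
\begin{equation}\label{cm}
\E^hU(Q)=\int\e^{-\int_0^tV_h(r,X_r)\d r}\,Q(\d X),\qquad
\P(\mathcal A)\ge\P^h(\mathcal A)^m\exp\Big(-\frac{m\|h\|^2}{2(m-1)}\Big).
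\end{equation}
Nondecreasing functions of independent variables are \emph{associated}, and association passes to limits in law \cite{EPW}. Hence, by \eqref{approx}, two bounded nondecreasing functions of finitely many variables $U(Q)$ have nonnegative covariance.

We call a $[-\infty,\infty)$-valued random variable \emph{convex} if it is a limit in probability of finite convex functions of finitely many linear functionals of the noise. Examples are $U(Q)$, $\log U(Q)$, $\eta(h)$ and their combinations with nonnegative coefficients. Let $\Phi$ be the standard normal distribution function.

\begin{lemma}\label{lem:ehr}
Let $\Lambda$ be convex and $\sigma>0$. If $\P\{\Lambda\le-\sigma\}<\Phi(-1)$ and $\P\{\Lambda<\sigma\}>\Phi(1)$, then $\P\{\Lambda\le-r\}\le\exp(-r^2/2\sigma^2)$ for all $r>\sigma$.
\end{lemma}

\begin{proof}
Let $\Lambda_j$ be the approximating convex functions. Ehrhard's inequality \cite{Ehrhard} says that $\Phi^{-1}$ of the Gaussian measure is concave under Minkowski combinations of convex sets. Applied to sublevel sets, it shows that $G_j(x):=\Phi^{-1}(\P\{\Lambda_j\le x\})$ is concave. For large $j$ we have $G_j(-\sigma)\le-1$ and $G_j(\sigma)\ge1$, hence $G_j(-r')\le-r'/\sigma$ for $\sigma<r'<r$. Let $j\to\infty$ and then $r'\uparrow r$.
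\end{proof}

By Chebyshev's inequality, the hypothesis holds when $\E\Lambda^2\le\sigma^2/9$.

For $h\ge0$ write $M_s:=\exp(-\int_0^sV_h(r,X_r)\,\d r)$ and $S_h(s):=\bE_0M_s$. For $\tau>0$ and $\rho:=\tau^{1/\alpha}$, let $h^\tau(s,x):=\tau^{-1}\rho^{-(d-\beta)/2}h(s/\tau,x/\rho)$. By scaling,
\begin{equation}\label{scale}
\|h^\tau\|^2=\tau^{\theta-1}\|h\|^2,\qquad S_{h^\tau}(s)=S_h(s/\tau).
\end{equation}

\begin{lemma}\label{lem:kill}
There is a nonnegative $h\in L^2(\R_+\times\R^d)$ with $\cT(h)\le1$.
\end{lemma}

\begin{proof}
Fix $\nu\in(\beta,\alpha)$ and let $\phi(s,x):=s+\langle x\rangle^\nu$. The symmetric second differences of $\langle\cdot\rangle^\nu$ with step $y$ are bounded by $C(|y|^2\wedge|y|^\nu)$, so $(\partial_s+\cL)\phi\le C_1$. With $r_s:=(1+s)^{1/\nu}$, put
\[
h(s,x):=C_2\,(1+s)^{-1}r_s^{-(d-\beta)/2}\langle x/r_s\rangle^{-(d+\beta)/2}.
\]
Then $\|h(s,\cdot)\|^2=C(1+s)^{-2+\beta/\nu}$ is integrable in $s$. Since $k*\langle\cdot\rangle^{-(d+\beta)/2}\ge c\langle\cdot\rangle^{-\beta}\ge c\langle\cdot\rangle^{-\nu}$, we have $V_h\ge(C_1+1)/\phi$ when $C_2$ is large. By It\^o's formula, $M_s\phi(s,X_s)+\int_0^sM_r\,\d r$ is then a nonnegative local supermartingale. Hence $\cT(h)\le\phi(0,0)=1$.
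\end{proof}

\section{Large deviations at large times}\label{sec:large}

Fix $a>0$. In this section
\[
N:=\e^{at},\qquad\tau:=N^{-1/(1-\theta)},\qquad R:=N^{1/\beta},\qquad b:=(d-\beta)a/\beta .
\]
Thus $R^d=N\e^{bt}$ and $\tau NR^{-d-\alpha}=\e^{-(a/\kappa+b)t}$. Define
\[
\psi(a):=\min_{q_*\le q\le1}\Big\{\frac{\gamma(q)}q-a\,\bm c(q)\Big\}=-\frac a\kappa-b+\min_{q_*\le q\le1}\frac{\gamma(q)+b}q .
\]
This is a continuous decreasing bijection from $(0,\infty)$ onto $(-\infty,\lambda)$, and its inverse is $\mathcal I$. So Theorem \ref{th:ldp} follows once we show that, for each $\zeta>0$ and all large $t$,
\begin{align}
\P\{u_t(0)\le\e^{(\psi(a)+\zeta)t}\}&\ge\exp(-Ct^2N),\label{LB}\\
\P\{u_t(0)\le\e^{(\psi(a)-\zeta)t}\}&\le\exp(-cN/t).\label{UB}
\end{align}
Constants may depend on $a$ and $\zeta$, but not on $t$.

\subsection{Fractional moments}

Let $\phi=\phi_0*\phi_0$, where $\phi_0\ge0$ is smooth, radial and supported in $B_{1/2}$. Normalize it so that $f(x)=\int_0^\infty\phi(x/r)r^{-\beta-1}\d r$. Given $0<\delta<L$, let $f_0,f_1,f_2$ be the parts of this integral over $(0,\delta]$, $(\delta,L]$ and $(L,\infty)$. We may write $F=F_0+F_1+F_2$ with independent noises of these spatial covariances. The noises $F_1$ and $F_2$ are smooth in space, $F_1$ has range of dependence $L$, and $f_2\le f_2(0)=CL^{-\beta}$. For $i=1,2$ put
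\[
\cE_i(s,t):=\exp\Big(\int_s^tF_i(\d r,X_r)-\tfrac12f_i(0)(t-s)\Big).
\]
Conditioning the chaos series gives $\E[U(Q)\,|\,F_1]=\int\cE_1(0,t)\,\d Q$ and
\[
u^\delta_t(x):=\E[u_t(x)\,|\,F_1,F_2]=\bE_x[\cE_1(0,t)\cE_2(0,t)].
\]
The second moments converge, so $\E|u_t^\delta(x)-u_t(x)|^2\to0$ as $\delta\downarrow0$.

\begin{lemma}\label{lem:gamma}
The limit $\gamma(q)$ exists and equals $\sup_{t>0}t^{-1}\log\E[u_t(0)^q]$. It is convex and continuous on $[0,1]$. Moreover, for $0<q\le1$,
\begin{equation}\label{cell}
\E\Big[\Big(\int_{[0,1]^d}u_t(y)\,\d y\Big)^q\Big]\le C\e^{\gamma(q)t}.
\end{equation}
\end{lemma}

\begin{proof}
Given the noise up to time $t$, the ratio $u^\delta_{t+s}(0)/u^\delta_t(0)$ is an average of variables with the law of $u_s^\delta(0)$. Jensen's inequality and the limit $\delta\downarrow0$ show that $\log\E[u_t(0)^q]$ is superadditive in $t$. It lies between $-(1-q)\log\E[u_t(0)^2]$ and $0$, so Fekete's lemma gives the first claim. The limit is convex. It is continuous at the endpoints because $\log\E[u_1(0)^q]\le\gamma(q)\le0$ and $u_1(0)>0$ a.s.\ by \eqref{old}.

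For \eqref{cell}, take the horizon $t+1$ and condition on the copy $u_t'$ of $u_t$ built from the noise after time $1$. Let $g:=u'_t\1_{[0,1]^d}$. Then $u_{t+1}(0)\ge Z:=U(g(X_1)\bP_0)$, where $Z$ has horizon $1$ and conditional mean at least $c\|g\|_{L^1}$.

Consider the symmetric semigroup $T_rG(x,x'):=\bE_x\otimes\bE_{x'}[\e^{I_r}G(X_r,X'_r)]$. By \eqref{kac} and the Cauchy--Schwarz inequality, $T_{1/2}$ is bounded from $L^2$ to $L^\infty$. By duality it is bounded from $L^1$ to $L^2$. So the conditional second moment of $Z$ is $T_1(g\otimes g)(0,0)\le C\|g\|_{L^1}^2$. The Paley--Zygmund inequality now gives $c\,\E\|g\|_{L^1}^q\le\E[u_{t+1}(0)^q]\le\e^{\gamma(q)t}$.
\end{proof}

The next lemma shows that the peaks predicted by $\gamma$ can be produced locally. We write $\bP_{s,y}$ for the law of $X$ started from $y$ at time $s$.

\begin{lemma}\label{lem:rem}
Let $b'>0$ and $v<\inf_{0<q\le1}(\gamma(q)+b')/q$. There are $K,\xi,t_0>0$, independent of $\delta$ and $L$, such that the following holds. For $t\ge t_0$, $s\in[0,1]$ and every unit cube $D$, the variable
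\[
Y_D(s):=\int_D\bE_{s,y}\Big[\cE_1(s,t);\ \sup_{s\le r\le t}|X_r-y|\le Kt\Big]\d y
\]
satisfies $\E[1\wedge\e^{-vt}Y_D(s)]\ge\e^{-(b'-\xi)t}$.
\end{lemma}

\begin{proof}
The assumption gives $\min_{0\le q\le1}\{\gamma(q)-qv\}>-b'$. Let $w:=U(\1\{\sup_{r\le T}|X_r|\le K_0\}\bP_0)$, with horizon $T$. The function $T^{-1}\log\E[w^q;w>0]$ is continuous in $q\in[0,1]$. It increases to $T^{-1}\log\E[u_T(0)^q]$ as $K_0\to\infty$, and the latter increases to $\gamma(q)$ along $T=2^j$. By Dini's theorem we can fix $T$, $K_0$ and $\xi>0$ with
\begin{equation}\label{dini}
\min_{0\le q\le1}\big\{T^{-1}\log\E[w^q;w>0]-qv\big\}>-b'+2\xi .
\end{equation}

Let $n:=\lceil t/T\rceil$, and choose $K$ so that $nK_0\le Kt$ for $t\ge1$. Divide the time after $s$ into blocks of length $T$. Let $Y_j$ be the integral over $y\in D$ of $\bE_{s,y}[\cE_1(s,s+jT)]$, restricted to paths that stay, in each of the first $j$ blocks, within $K_0$ of their position at the start of that block. Then $Y_0=1$, and $Y_D(s)$ dominates the conditional expectation of $Y_n$ given the noise up to time $t$. Given the past, $Y_{j+1}/Y_j$ is an average of variables with the law of $\E[w\,|\,F_1]$. The function $y\mapsto1\wedge\e^{-vt}y$ is concave and nondecreasing, so repeated use of Jensen's inequality gives
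\[
\E[1\wedge\e^{-vt}Y_D(s)]\ge\E[1\wedge\e^{-vt}w_1\cdots w_n],
\]
where the $w_i$ are independent copies of $w$.

Let $\Psi(q):=\log\E[w^q;w>0]$, with Legendre transform $\Psi^*$. Apply Cram\'er's theorem to $\log w_i$ on the event that all $w_i$ are positive. It bounds the right side from below by $\e^{nm-o(n)}$, where
\[
m=\sup_x\big\{0\wedge(x-vT)-\Psi^*(x)\big\}=\min_{0\le q\le1}\{\Psi(q)-qvT\}
\]
by the minimax theorem. The lemma follows from \eqref{dini}.
\end{proof}

\subsection{The lower bound in Theorem \ref{th:ldp}}

Take $h$ from Lemma \ref{lem:kill}. Define a shift $\tilde h$, which vanishes after time $2$, by
\[
\tilde h(s,x):=\begin{cases}h^\tau(s,x),&0\le s\le1,\\ C_0(\log R)R^{-(d-\beta)/2}\1_{B_{3R}}(x),&1<s\le2.\end{cases}
\]
Here $C_0$ is so large that $V_{\tilde h}\ge(d+\alpha)\log R$ on $(1,2]\times B_{2R}$. By \eqref{scale}, $\|\tilde h\|^2\le Ct^2N$. Let $M_s$ be the killing functional of $\tilde h$, let $\bar p$ be the density of $\bE_0[M_2;X_2\in\d y]$, and put $\omega(y):=\langle y\rangle^{-d-\alpha}$.

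\begin{lemma}\label{lem:kernel}
For large $t$, $\ \bar p(y)\le Ct^{d+\alpha}\,\tau R^{-d-\alpha}\,\omega(y/R)$.
\end{lemma}

\begin{proof}
Let $\mu(\d x):=\bE_0[M_1;X_1\in\d x]$. Since $S_h$ is nonincreasing with integral at most one, $|\mu|=S_h(1/\tau)\le\tau$.

Let $\sigma$ be the time of the first jump larger than $1$. We discard the killing after $\sigma$ and use the compensation formula to get
\[
(\mu*p_1)(y)\le\bE_0[M_1p_1(y-X_1);\sigma>1]+\int_0^1\bE_0\big[M_s\,((J\1_{B_1^c})*p_{2-s})(y-X_s);\sigma>s\big]\d s.
\]
We have $p_r\le C\omega$ for $1\le r\le2$, $\omega*\omega\le C\omega$ and $\omega(y-x)\le C\omega(y)\langle x\rangle^{d+\alpha}$. Hence
\[
(\mu*p_1)(y)\le C\omega(y)\Big(m(1)+\int_0^1m(s)\,\d s\Big),\qquad m(s):=\bE_0[M_s\langle X_s\rangle^{d+\alpha};\sigma>s].
\]
Before $\sigma$, $X$ agrees with a L\'evy process with bounded jumps, so $\bE_0[\e^{2|X_s|};\sigma>s]\le C$ for $s\le1$. Splitting at $|X_s|=\log(1/\tau)$ gives $m(s)\le Ct^{d+\alpha}S_h(s/\tau)+C\tau$. Therefore
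\[
\bar p\le\mu*p_1\le Ct^{d+\alpha}\tau\,\omega,
\]
which is the claim for $|y|>R$.

Now let $|y|\le R$. Paths that stay in $B_{2R}$ during $[1,2]$ contribute at most $R^{-d-\alpha}(\mu*p_1)(y)$. For the other paths, apply the strong Markov property at the first time in $[1,2]$ outside $B_{2R}$. They contribute at most $|\mu|\sup_{r\le1,|x|\ge R}p_r(x)\le C\tau R^{-d-\alpha}$.
\end{proof}

\begin{proof}[Proof of the lower bound \eqref{LB}]
Take the horizon $t+2$. Let $u'_t$ be built from the noise after time $2$, and let $Y_j:=\int_{j+[0,1)^d}u'_t(y)\,\d y$ for $j\in\Z^d$. The law of $u_t'$ is the same under $\P^{\tilde h}$ and $\P$. By \eqref{cm}, the Markov property and Lemma \ref{lem:kernel},
\begin{equation}\label{first}
\E^{\tilde h}[u_{t+2}(0)\,|\,u'_t]=\int\bar p(y)u'_t(y)\,\d y\le Ct^{d+\alpha}\tau R^{-d-\alpha}\sum_j\omega(j/R)Y_j .
\end{equation}

We now remove the tallest peaks. Fix $q\in(q_*,1]$, define $H$ by $R^d\e^{\gamma(q)t}H^{-q}=N/t$, and put $H_j:=H/\omega(j/R)$. By \eqref{cell},
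\[
\varpi_j:=H_j^{-q}\,\E[Y_j^q]\le C\omega(j/R)^qR^{-d}N/t .
\]
Since $q(d+\alpha)>d$ and $N\le R^d$, we have $\sum_j\varpi_j\le N$ and $\sup_j\varpi_j\le1/2$ for large $t$. Let $\mathcal A:=\{Y_j\le H_j\text{ for all }j\}$. Association, applied to finitely many $j$ and then passed to the limit, gives
\[
\P(\mathcal A)\ge\prod_j(1-\varpi_j)\ge\e^{-2N},\qquad
\E[Y_j\,|\,\mathcal A]\le\E[Y_j\wedge H_j]\le H_j\varpi_j .
\]
By \eqref{first},
\[
\E^{\tilde h}[u_{t+2}(0)\,|\,\mathcal A]\le Ct^{d+\alpha}\tau R^{-d-\alpha}HN=\exp\Big(t\Big[-\frac a\kappa-b+\frac{\gamma(q)+b}q\Big]+O(\log t)\Big).
\]
Choose $q$ so that the bracket is less than $\psi(a)+\zeta/2$. Markov's inequality gives $\P^{\tilde h}\{u_{t+2}(0)\le\e^{(\psi(a)+\zeta)(t+2)}\}\ge\frac12\e^{-2N}$ for large $t$. The second formula in \eqref{cm} with $m=2$ proves \eqref{LB}.
\end{proof}

\subsection{The upper bound in Theorem \ref{th:ldp}}

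\begin{proof}[Proof of the upper bound \eqref{UB}]
\emph{Step 1: Parameters.} We claim that there are $b'>b$ and $v$ with
\begin{equation}\label{param}
v<\inf_{0<q\le1}\frac{\gamma(q)+b'}q
\qquad\text{and}\qquad
-\frac a\kappa-b-\frac{b'-b}{q_*}+v>\psi(a)-\frac\zeta2 .
\end{equation}
The function $G(x):=x(\gamma(1/x)+b)$ is convex on $[1,\infty)$. With $x_*:=1/q_*$, the claim follows from
\[
\sup_{m>0}\ \inf_{x\ge1}\{G(x)+m(x-x_*)\}\ge\min_{1\le x\le x_*}G(x),
\]
where $m$ stands for $b'-b$. If the right derivative $G'(x_*+)$ is negative, take $m=-G'(x_*+)$. Otherwise the right side equals $\inf_{x\ge1}G(x)$, and we let $m\downarrow0$. This proves the claim.

Take $K$ and $\xi$ from Lemma \ref{lem:rem}, and fix $L$ with $f_2(0)<\zeta/2$. All estimates below are uniform in $\delta$.

\emph{Step 2: Many distant peaks.} Define $R_1\ge R$ by $R_1^d=N\e^{b't}$. Divide $[R_1,2R_1]^d$ into $n:=\lceil N^{1/d}\rceil^d$ congruent cubes, which we call \emph{districts}. Their side has order $\e^{b't/d}$. For large $t$ we can select at least $\e^{(b'-\xi/2)t}$ unit cubes in each district so that any two selected cubes are more than $2Kt+L$ apart. For each $s$ the corresponding variables $Y_D(s)$ are independent.

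Call a district \emph{good at time $s$} if the sum of $Y_D(s)$ over its selected cubes is at least $\e^{vt}$. Otherwise $\sum_D(1\wedge\e^{-vt}Y_D(s))<1$. By Lemma \ref{lem:rem} and the bound $\e^{-x}\le1-x/2$ on $[0,1]$, this has probability at most $\exp(1-\frac12\e^{\xi t/2})\le\e^{-4}$. So at least half of the districts are good at time $s$, except with probability at most $2^n\e^{-2n}\le\e^{-N}$. Let $\mathcal G$ be the set of $s\in[0,\tau]$ at which at least half are good. By Fubini's theorem and Markov's inequality,
\begin{equation}\label{e1}
\P\{|\mathcal G|<\tau/2\}\le2\e^{-N}.
\end{equation}

\emph{Step 3: Survival near the origin.} Let $\sigma$ be the exit time from $B_\rho$, where $\rho=\tau^{1/\alpha}$, and put
\[
Z:=\int_{\mathcal G}\bE_0[\cE_1(0,s);\sigma>s]\,\d s .
\]
For large $t$ the restriction of $F_1$ to $\R_+\times B_\rho$ is independent of $\mathcal G$. Condition on $\mathcal G$, with $|\mathcal G|\ge\tau/2$. Then $Z$ is convex, being a mixture of exponentials of Gaussian variables. Its mean is at least $2c\tau$, because $\bP_0\{\sigma>\tau\}$ is a positive constant. By \eqref{kac}, its variance is at most $C\tau^2\tau^{1-\theta}=C\tau^2/N$. Lemma \ref{lem:ehr} gives
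\begin{equation}\label{e2}
\P\{Z\le c\tau,\ |\mathcal G|\ge\tau/2\}\le\e^{-cN}.
\end{equation}

\emph{Step 4: The long-range part of the noise.} Condition on $F_1$, outside the events in \eqref{e1} and \eqref{e2}. We construct a measure $\mathfrak m\le\cE_1(0,t)\,\bP_0$ on paths.

Keep only the paths that leave $B_\rho$ at a time $s\in\mathcal G$, do so by a jump to a point $y$ of a selected cube in one of the first $\lceil n/2\rceil$ good districts, and then stay within $Kt$ of $y$. By the compensation formula, this jump has intensity $J(y-X_{s-})\,\d s\,\d y$, and the path then follows $\bP_{s,y}$. Replace $J(y-X_{s-})$ by its lower bound $cR_1^{-d-\alpha}$. For each $s$ and each retained district, the weighted paths after time $s$ have mass $\sum_DY_D(s)\ge\e^{vt}$. Scale this mass down to exactly $\e^{vt}$. This defines $\mathfrak m$, and
\[
|\mathfrak m|\ge cR_1^{-d-\alpha}Zn\,\e^{vt}\ge c\,\tau NR_1^{-d-\alpha}\e^{vt}.
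\]
Under $Q:=\mathfrak m/|\mathfrak m|$, each district is chosen with probability at most $2/n$.

By Jensen's inequality,
\[
u_t^\delta(0)\ge|\mathfrak m|\exp\big(\Lambda-\tfrac12f_2(0)t\big),\qquad\Lambda:=\int Q(\d X)\int_0^tF_2(\d r,X_r).
\]
Given $F_1$, $\Lambda$ is centered Gaussian with variance $\iint\int_0^tf_2(X_r-X_r')\,\d r\,\d Q\,\d Q$. After time $\tau$ each path is within $Kt$ of its district, and $Kt$ is much smaller than the side of a district. We use $f_2\le f_2(0)$ before time $\tau$ and for equal or adjacent districts, and $f_2\le f$ otherwise. Since $\beta<d$, the variance is at most
\[
C\tau+\frac{Ct}n\Big(1+\sum_{j\in\Z^d:\,1\le|j|\le Cn^{1/d}}\big(|j|R_1n^{-1/d}\big)^{-\beta}\Big)\le C\tau+Ct\big(n^{-1}+R_1^{-\beta}\big)\le\frac{Ct}N .
\]
So $\Lambda\ge-1$ except with probability $\e^{-cN/t}$.

We have $\tau NR_1^{-d-\alpha}=\exp(-[a/\kappa+b+(b'-b)/q_*]t)$. By \eqref{param}--\eqref{e2}, it follows that $u_t^\delta(0)\ge2\e^{(\psi(a)-\zeta)t}$ except with probability $\e^{-cN/t}$, for all large $t$. Letting $\delta\downarrow0$ proves \eqref{UB}, and with it Theorem \ref{th:ldp}.
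\end{proof}

\begin{remark}\label{rem:white}
Let $d=1<\alpha<2$ and let $\dot F$ be space-time white noise. Put $\beta=1$ and $k=f=\delta_0$. Then $I_t$ is the local time of $X-X'$ at $0$, \eqref{kac} still holds, and $V_h=h$. Only the decomposition of the noise changes. Normalize $\int\phi=1$ and take $f_1=\delta^{-1}\phi(\cdot/\delta)$, $f_0=\delta_0-f_1$ and $f_2=0$; the kernel $f_0$ is nonnegative definite since $\hat f_1\le1$. The bound \eqref{kac} holds for $f_1$ uniformly in $\delta$, and $\Lambda=0$ in Step 4. The rest of the proof is unchanged. Now $\bm c\equiv1/\kappa$, so $\mathcal I(z)=\kappa(\lambda-z)$ with $\kappa=(\alpha-1)/\alpha^2$.
\end{remark}

\section{Deep valleys at a fixed time}\label{sec:fixed}

In this section $t>0$ is fixed, $\ep\downarrow0$, and
\[
N:=\ep^{-\kappa},\qquad\tau:=\ep^\theta,\qquad\rho:=\tau^{1/\alpha},\qquad R:=\ep^{-(1-\theta)/\alpha}.
\]
Thus $\tau^{\theta-1}=R^\beta=N$ and $\tau R^{-\alpha}=\ep$.

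\subsection{The variational problem and the lower bound in Theorem \ref{th:tail}}

Let $\cH:=L^2(\R_+\times\R^d)\oplus L^2(\R^d)$. On triples $(s,X,y)$ consider the measure $\mathfrak n:=\d s\,\bP_0(\d X)\,J(y)\d y$. For $w=(h,g)\in\cH$ put
\[
\ell_w(s,X,y):=\int_0^sV_h(r,X_r)\,\d r+\sqrt t\,(k*g)(y),
\]
and let
\[
\cC:=\Big\{w\in\cH:\ \int\e^{-\ell_w}\,\d\mathfrak n\le1\Big\}=\big\{(h,g):\ \cT(h)\cM(\sqrt t\,g)\le1\big\}.
\]

We approximate $\cC$ by constraints that involve finitely many vectors. Let
\[
\Xi_n:=\Big\{s\le n,\ \sup_{r\le s}|X_r|\le n,\ 1/n\le|y|\le n\Big\}.
\]
The map $w\mapsto\ell_w$ is bounded from $\cH$ to $L^1(\Xi_n,\mathfrak n)$, because $\|k*p_r\|^2=Cr^{-\theta}$ and $f$ is locally integrable. Choose finite partitions $\mathcal P_n$ of $\Xi_n$ into product cells $G=G'\times D$, where $G'$ is a set of pairs $(s,X)$. We require that each cell of $\mathcal P_n$ be a union of cells of $\mathcal P_{n+1}$, and that all the cells together generate the Borel sets. Null cells are discarded. Let $a_G:=\mathfrak n(G)$, and define $e_G\in\cH$ by $\langle e_G,w\rangle=a_G^{-1}\int_G\ell_w\,\d\mathfrak n$. Put
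\[
\cC_n:=\Big\{w\in\cH:\ \sum_{G\in\mathcal P_n}a_G\,\e^{-\langle e_G,w\rangle}\le1\Big\}.
\]

\begin{lemma}\label{lem:var}
We have $0<\bm A,\bm B<\infty$. The set $\cC$ has a unique element $w_t=(h_t,g_t)$ of least norm. It is nonnegative, and $\|w_t\|^2/2=\bm K_t$. For every closed convex $\mathcal D\subset\cH$, we have $\dist(0,\cC_n\cap\mathcal D)\uparrow\dist(0,\cC\cap\mathcal D)$.
\end{lemma}

\begin{proof}
For $r>0$ let $g^r(x):=r^{-(d-\beta)/2}g(x/r)$. Then
\begin{equation}\label{scale2}
k*g^r=(k*g)(\cdot/r),\qquad\|g^r\|^2=r^\beta\|g\|^2,\qquad\cM(g^r)=r^{-\alpha}\cM(g).
\end{equation}
Let $\bar g_\delta(z):=C_0|z|^{-(d-\beta)/2}\1_{B_\delta}(z)$. For large $C_0$, integration over $|y|<|z|<\delta$ gives
\begin{equation}\label{log}
\e^{-(k*\bar g_\delta)(y)}\le1\wedge(|y|/\delta)^2,\qquad\text{while}\qquad\lim_{\delta\downarrow0}\|\bar g_\delta\|=0 .
\end{equation}
Since $\alpha<2$, we get $\cM(\bar g_1)<\infty$, and $\bm B<\infty$ by \eqref{scale2}. Lemma \ref{lem:kill} gives $\bm A<\infty$. By \eqref{scale} and \eqref{scale2},
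\[
\inf_{w\in\cC}\tfrac12\|w\|^2=\inf_{x>0}\{\bm Ax^{\theta-1}+\bm Bx^\theta/t\}=\bm K_t .
\]

The sets $\cC_n$ are closed and convex. By Jensen's inequality they decrease and contain $\cC$. By martingale convergence and Fatou's lemma, their intersection is $\cC$. So $\cC$ is closed, convex and nonempty, and $w_t$ exists and is unique. Replacing $w_t$ by its absolute value preserves the constraint, so $w_t\ge0$. Since $0\notin\cC$, we have $\bm K_t>0$, and hence $\bm A,\bm B>0$. The last claim follows from the weak compactness of closed balls.
\end{proof}

Varying $g_t$ by bounded functions of compact support gives the Lagrange equation $g_t=\text{const}\cdot k*(J\e^{-W_t})$. Convolution with $k$ yields the equation for $W_t$ stated in the introduction.

\begin{proof}[Proof of the lower bound in Theorem \ref{th:tail}]
Take nonnegative $h,g$ with $\cT(h)\cM(g)<1$, and let $W:=k*g$. By \eqref{log}, after an arbitrarily small increase of $\|g\|$ we may assume that $\e^{-W}\le C\chi$, where $\chi(y):=|y|^2/\langle y\rangle^2$. The function $\e^{-W}/\chi$ is bounded and upper semicontinuous off the origin, and $\chi J\,\d y$ is a finite measure. So $\e^{-W}/\chi$ can be approximated from above in $L^1(\chi J\,\d y)$ by bounded smooth functions with bounded derivatives. Multiplying by $\chi$, we obtain $\varphi\in C_b^2(\R^d)$ with
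\[
\varphi\ge\e^{-W},\qquad\varphi(0)=0,\qquad\cT(h)\,\cL\varphi(0)=\cT(h)\int J\varphi\,\d y<1 .
\]
The function $\cL\varphi$ is bounded and continuous.

Fix $s_0\in(0,t)$ and put $t':=t-s_0$. Let $\tilde h:=h^\tau$ on $[0,s_0]$ and $\tilde h:=g^R/t'$ on $(s_0,t]$. Then $\|\tilde h\|^2\le N(\|h\|^2+\|g\|^2/t')$. By Jensen's inequality in time and Dynkin's formula,
\[
\bE_x\exp\Big(-\frac1{t'}\int_0^{t'}W(X_r/R)\,\d r\Big)\le\frac1{t'}\int_0^{t'}\bE_x\varphi(X_r/R)\,\d r\le\varphi(x/R)+CR^{-\alpha}.
\]
Let $M_s$ be the killing functional of $\tilde h$. It is nonincreasing, $\varphi\ge0$ and $\varphi(0)=0$. Hence \eqref{cm}, It\^o's formula and scaling give
\begin{align*}
\E^{\tilde h}u_t(0)&\le CR^{-\alpha}S_h(s_0/\tau)+R^{-\alpha}\int_0^{s_0}\bE_0[M_s\,(\cL\varphi)(X_s/R)]\,\d s\\
&=\ep\Big(C\tau^{-1}S_h(s_0/\tau)+\int_0^{s_0/\tau}\bE_0\big[\e^{-\int_0^sV_h(r,X_r)\d r}(\cL\varphi)(\rho X_s/R)\big]\d s\Big).
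\end{align*}
The first term in the parentheses tends to $0$, since $S_h$ is nonincreasing and integrable. The second tends to $\cT(h)\cL\varphi(0)<1$ by dominated convergence. So $\liminf\P^{\tilde h}\{u_t(0)\le\ep\}>0$. Using \eqref{cm} with arbitrarily large $m$, we get
\[
\liminf_{\ep\downarrow0}N^{-1}\log\P\{u_t(0)\le\ep\}\ge-\tfrac12\big(\|h\|^2+\|g\|^2/t'\big).
\]
Let $s_0\downarrow0$ and optimize over $(h,g)$. By scaling, the strict constraint gives the same infimum $\bm K_t$.
\end{proof}

\subsection{The upper bound in Theorem \ref{th:tail}}

We prove a central limit theorem for the contribution of each cell, and then use Lemma \ref{lem:ehr} to turn it into a large deviation bound. Define
\[
\iota_\ep(h,g)(r,z):=(\tau\rho^d)^{-1/2}h(r/\tau,z/\rho)+(tR^d)^{-1/2}g(z/R)\1_{[0,t]}(r).
\]
Each term is an isometry, and the first concentrates near $r=0$. Hence $\|\iota_\ep e\|\to\|e\|$ for $e\in\cH$. We say that a family of random variables $\Lambda_\ep$ has \emph{slope} $e$ if $\sqrt N\Lambda_\ep-\eta(\iota_\ep e)\to0$ in probability. Slopes are linear in $\Lambda_\ep$. If $\Lambda_\ep$ is convex with slope $e$, then for small $\ep$ Lemma \ref{lem:ehr} applies to $\sqrt N\Lambda_\ep$ with any fixed $\sigma>\|e\|$. Therefore
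\begin{equation}\label{ld}
\limsup_{\ep\downarrow0}N^{-1}\log\P\{\Lambda_\ep\le-x\}\le-\frac{x^2}{2\|e\|^2}\qquad\text{for }x>0 .
\end{equation}

For $G\in\mathcal P_n$, let $Q_G$ be the law of the path
\[
r\mapsto\rho X_{r/\tau}+Ry\,\1\{r\ge\tau s\},\qquad\text{where }(s,X,y)\text{ has law }\mathfrak n(\cdot\,|\,G).
\]
For small $\ep$ we have $n\tau<t$, and the inserted jump is the first jump of size at least $R/n$. The rescaling multiplies the jump intensity by $\tau R^{-\alpha}=\ep$. So Mecke's formula for the Poisson process of jumps gives $\bP_0\ge\ep\sum_Ga_GQ_G$, and
\begin{equation}\label{dom}
u_t(0)\ge\ep\sum_{G\in\mathcal P_n}a_G\,U(Q_G).
\end{equation}

\begin{lemma}\label{lem:clt}
For $G\in\mathcal P_n$, $\log U(Q_G)$ has slope $e_G$. For a cube $D$, $\log(|D|^{-1}\int_Du_t(Ry)\,\d y)$ has slope $(0,\sqrt t\,|D|^{-1}k*\1_D)$.
\end{lemma}

\begin{proof}
We prove the first claim. The second is the same computation with $s=0$, $X$ of law $\bP_0$, and $y$ uniform on $D$. It suffices to show that $\sqrt N(U(Q_G)-1)-\eta(\iota_\ep e_G)\to0$ in $L^2$.

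The chaoses of order at least two have total second moment $\iint(\e^{I_t}-1-I_t)\,\d Q_G\,\d Q_G$. The variables $(X,X',y,y')$ that describe the two paths have a bounded density with respect to a product law, under which $X,X'$ have law $\bP_0$ and $y,y'$ are uniform on a ball. Let $Y_r:=\rho(X-X')_{r/\tau}$ and $I(z):=\int_0^tf(Y_r+z)\,\d r$. Then
\[
I_t\le\int_0^{n\tau}f(Y_r)\,\d r+I(Ry)+I(-Ry')+I(R(y-y')).
\]
Under the product law $Y$ has the law of $X-X'$, so \eqref{kac} shows that $\e^{I_t}$ is bounded in every $L^m$, $m<\infty$. The first term on the right equals $N^{-1}\int_0^nf(X_r-X'_r)\,\d r$. Next, $NI(Ry)=\int_0^tf(y+Y_r/R)\,\d r$ is bounded in $L^m$ for $1<m<d/\beta$, as we see by integrating over $y$ first. The last two terms are treated in the same way. So $NI_t$ is bounded in some $L^m$ with $m>1$, and $\e^{I_t}-1\to0$ in every $L^{m'}$, $m'<\infty$. Since $\e^x-1-x\le x(\e^x-1)$, H\"older's inequality shows that the second moment above is $o(1/N)$.

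The first chaos has kernel $\int k_X\,\d Q_G$. Write $G=G'\times D$ and $e_G=(e',\sqrt t\,k_D)$, where $k_D\in L^2(\R^d)$ is the average of $k(y-\cdot)$ over $y\in D$ with weight $J$. By scaling, the part of the kernel that comes from $r<\tau s$ is exactly $N^{-1/2}\iota_\ep(e',0)$. The remaining part, multiplied by $\sqrt N$, is the average over $G'$ of
\[
R^{-d/2}\,k_D\big((z-\rho X_{r/\tau})/R\big)\,\1\{\tau s\le r\le t\}.
\]
For each $r$, $\rho X_{r/\tau}/R\to0$ in probability, and $\tau s\to0$. By the continuity of translations in $L^2$, this average differs from $\iota_\ep(0,\sqrt t\,k_D)$ by $o(1)$ in norm.
\end{proof}

\begin{proposition}\label{pr:joint}
Let $\Lambda_\ep$ be convex with slope $e$, and let $x\in\R$. Then
\[
\limsup_{\ep\downarrow0}N^{-1}\log\P\{u_t(0)\le\ep,\ \Lambda_\ep\le x\}\le-\inf\big\{\tfrac12\|w\|^2:\ w\in\cC,\ -\langle e,w\rangle\le x\big\}.
\]
\end{proposition}

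\begin{proof}
Let $\mathcal D:=\{w:-\langle e,w\rangle\le x\}$ and $0<r<\dist(0,\cC\cap\mathcal D)$. By Lemma \ref{lem:var}, $r<\dist(0,\cC_n\cap\mathcal D)$ for some $n$. By \eqref{dom}, on the event in question the vector $(\Lambda_\ep,(\log U(Q_G))_G)$ satisfies the inequalities that define
\[
O:=\Big\{(z_0,(z_G)_G):\ z_0\le x,\ \sum_Ga_G\e^{z_G}\le1\Big\}.
\]
This closed convex set is disjoint from the compact convex set of vectors $-(\langle e,w\rangle,(\langle e_G,w\rangle)_G)$ with $\|w\|\le r$. Hence some vector $m$ separates them strictly:
\[
-x':=\sup_{z\in O}m\cdot z<-r\|\bar e\|,\qquad\bar e:=m_0e+\sum_Gm_Ge_G .
\]
The set $O$ is stable under decreasing any coordinate, so $m\ge0$. Thus $m_0\Lambda_\ep+\sum_Gm_G\log U(Q_G)$ is convex. It has slope $\bar e$ by Lemma \ref{lem:clt}, and it is at most $-x'$ on our event. By \eqref{ld}, the upper limit is at most $-r^2/2$.
\end{proof}

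\begin{proof}[Proof of the upper bound in Theorem \ref{th:tail}]
Apply Proposition \ref{pr:joint} with $\Lambda_\ep=0$ and $x=0$, and use Lemma \ref{lem:var}.
\end{proof}

\subsection{The dimension and the shape of the valleys}

\begin{proof}[Proof of Theorem \ref{th:dim}]
We begin with the upper bound. For all $m\ge2$, $\E|u_t(x)-u_t(y)|^m\le C_m|x-y|^{m(\alpha-\beta)/2}$; see \cite[Section 4.1]{Kim}. By Kolmogorov's theorem, the H\"older seminorm of $u_t$ of order $(\alpha-\beta)/4$ on a unit cube has all moments. A grid of mesh $\e^{-\delta N}$ therefore gives
\[
\P\Big\{\inf_{[0,1]^d}u_t\le\ep\Big\}\le C\e^{d\delta N}\P\{u_t(0)\le(1+\delta)\ep\}+C_m(\delta\ep)^{-m}\e^{-m\delta N(\alpha-\beta)/4}.
\]
Taking $\delta$ small and then $m$ large, we see from Theorem \ref{th:tail} that the left side is at most $\e^{-(\bm K_t-o(1))N}$. So the expected number of unit lattice cubes that meet $\cV_t(a)\cap\mathcal S_n$ is at most $\e^{(d-a+o(1))n}$. It follows that $\Dimh\cV_t(a)\le(d-a)\vee0$, and that $\cV_t(a)$ is a.s.\ bounded if $a>d$.

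For the lower bound, let $u^{(\ell)}(x)$ be the conditional expectation of $u_t(x)$ given $\eta$ on $\R_+\times(x+B_\ell)$. These variables are independent at points more than $2\ell$ apart. Let $I^{(\ell)}:=\int_0^t\int_{B_\ell}k(X_r-z)k(X'_r-z)\,\d z\,\d r$. Gaussian hypercontractivity, applied to the chaos series, gives
\[
\|u_t(x)-u^{(\ell)}(x)\|_{L^m}^2\le\bE_0\otimes\bE_0\big[\e^{(m-1)I_t}-\e^{(m-1)I^{(\ell)}}\big]\le C_m\ell^{-\beta/2}\qquad(\ell\ge1).
\]
For the last step we used \eqref{kac} and two facts: $I_t-I^{(\ell)}\le C\ell^{-\beta}$ if both paths stay in $B_{\ell/2}$, and they fail to do so with probability at most $C\ell^{-\alpha}$.

Let $a/d<\vartheta<1$. Choose $\delta>0$ with $d(\vartheta-\delta)>a$, and put $\ell:=\e^{\delta n}$ and $\Delta:=\ell^{-\beta/8}$. Then $\P\{|u_t(x)-u^{(\ell)}(x)|>\Delta\}\le C_m\Delta^m$, which decays faster than any exponential in $n$ because $m$ is arbitrary. In each cube of Proposition \ref{pr:thick}, select at least $c\,\e^{d(\vartheta-\delta)n}$ points that are more than $2\ell$ apart. By the Borel--Cantelli lemma, $|u_t-u^{(\ell)}|\le\Delta$ at all selected points for all large $n$.

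On these cubes the threshold that defines $\cV_t(a)$ is at least $\ep_n:=(\bm K_t/(a(n+C)))^{1/\kappa}$. By Theorem \ref{th:tail},
\[
\P\{u^{(\ell)}(x)\le\ep_n-\Delta\}\ge\P\{u_t(x)\le\ep_n-2\Delta\}-C_m\Delta^m=\e^{-an+o(n)}.
\]
By independence, a given cube has no selected point with $u^{(\ell)}\le\ep_n-\Delta$ with probability at most $\exp(-\e^{cn})$. This is summable over all cubes and all $n$. Proposition \ref{pr:thick} gives $\Dimh\cV_t(a)\ge d(1-\vartheta)$, and we let $\vartheta\downarrow a/d$.

In particular $\cV_t(a)$ is unbounded for $a<d$ and bounded for $a>d$, which gives the lower limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shape}]
Write $\P_\ep$ and $\E_\ep$ for the conditional law and expectation given $u_t(0)\le\ep$. If $x<-\langle e,w_t\rangle$, then the infimum in Proposition \ref{pr:joint} is over a closed convex subset of $\cC$ that does not contain $w_t$, so it exceeds $\bm K_t$. By Theorem \ref{th:tail}, every convex $\Lambda_\ep$ with slope $e$ therefore satisfies
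\begin{equation}\label{onesided}
\P_\ep\{\Lambda_\ep\le-\langle e,w_t\rangle-\zeta\}\to0\qquad\text{for all }\zeta>0 .
\end{equation}
By Lemma \ref{lem:clt}, the average of $u_t(R\,\cdot)$ over a cube $D'$ is thus at least $\exp(-|D'|^{-1}\int_{D'}W_t)-o(1)$ in $\P_\ep$-probability. We divide $D$ into small cubes and use Lebesgue's differentiation theorem to get
\begin{equation}\label{s1}
\P_\ep\Big\{\int_Du_t(Ry)\,\d y\le\int_D\e^{-W_t(y)}\,\d y-\zeta\Big\}\to0\qquad\text{for all }\zeta>0 .
\end{equation}

For the other direction we use monotonicity. Suppose that $\chi\in L^2([0,t]\times\R^d)$ and that $k_X\ge\chi$ for $Q$-almost every $X$. We claim that
\begin{equation}\label{mono}
\E_\ep U(Q)\le|Q|\;\E_\ep\,\e^{\eta(\chi)}.
\end{equation}
Let $\varphi\ge0$ be bounded, continuous and nonincreasing, and let $u_j:=U_j(\bP_0)$. By \eqref{approx} and the Cameron--Martin formula,
\[
\E[U_j(Q)\varphi(u_j)]=\int\E\,\varphi\big(u_j(\eta+\pi_jk_X)\big)\,Q(\d X)\le|Q|\,\E\,\varphi\big(u_j(\eta+\chi)\big)\le|Q|\,\E[\e^{\eta(\chi)}\varphi(u_j)].
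\]
Letting $j\to\infty$ and then $\varphi\downarrow\1_{(-\infty,\ep]}$ proves \eqref{mono}. The case $\chi=0$ shows that $\E_\ep u_t(x)\le1$.

Fix $y\in\R^d$ and $\delta>0$. Let $k^\delta(z):=\inf_{|x-y|\le\delta}k(x-z)$, which belongs to $L^2(\R^d)$, and let $\chi_\ep:=N^{-1/2}\iota_\ep(0,\sqrt t\,k^\delta)$. Paths that stay within $\delta R$ of $Ry$ satisfy $k_X\ge\chi_\ep$. The other paths have $\bP_{Ry}$-mass $o(1)$ and satisfy $k_X\ge0$. By \eqref{mono},
\[
\E_\ep u_t(Ry)\le\E_\ep\,\e^{\eta(\chi_\ep)}+o(1).
\]
Applying \eqref{onesided} to $\pm\eta(\chi_\ep)$ shows that $\eta(\chi_\ep)\to-\sqrt t\,\langle k^\delta,g_t\rangle$ in $\P_\ep$-probability. Since $\|\chi_\ep\|^2=C/N$, we have $\E[\e^{\eta(\chi_\ep)};\eta(\chi_\ep)>m]\le C\e^{-cm^2N}$, which is $o(\P\{u_t(0)\le\ep\})$ for large $m$. Hence
\[
\limsup_{\ep\downarrow0}\E_\ep u_t(Ry)\le\exp\big(-\sqrt t\,\langle k^\delta,g_t\rangle\big).
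\]
The right side decreases to $\e^{-W_t(y)}$ as $\delta\downarrow0$. By Fatou's lemma and the bound $\E_\ep u_t\le1$, we get $\limsup\E_\ep\int_Du_t(Ry)\,\d y\le\int_D\e^{-W_t(y)}\,\d y$. Together with \eqref{s1} and $u_t\ge0$, this gives the convergence in $L^1$.
\end{proof}

\end{document}
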